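\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Primitive sets at many scales]{On primitive sets at many scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two theorems from 1935 limit the size of a primitive set: Behrend's at a single scale, and Erd\H{o}s's at all scales together. We determine how dense a primitive set can be along a prescribed sequence of scales $x_\nu$. Put $T_\nu=\log\log x_\nu$ and $g_\nu=T_\nu-T_{\nu-1}$. Under a doubling condition, some primitive set satisfies $\sum_{a\le x_\nu}1/a\ge\eps_\nu\log x_\nu/\sqrt{T_\nu}$ for all large $\nu$ if and only if $\sum_\nu\eps_\nu\,(T_\nu/g_\nu+\log(1/\eps_\nu))^{-1/2}$ converges. Necessity comes from a new inequality whose two endpoints are the theorems of Behrend and Erd\H{o}s.

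We also find sharp constants. At finitely many scales with proportional $T_\nu$, the extremal sets are almost primes cut off by a barrier, and the maximum is given by a problem about Brownian motion. The largest Erd\H{o}s sum of a primitive set in an interval follows a Gaussian law, which joins the constant $1/\sqrt{2\pi}$ in Behrend's theorem to the limit $1$ of the Erd\H{o}s sums of $k$-almost primes.
\end{abstract}

\maketitle

\section{Introduction}

A set $A$ of integers larger than $1$ is \emph{primitive} if none of its members divides another. The basic examples are the $k$-almost primes, that is, the integers with $\Omega(n)=k$, where $\Omega$ counts prime factors with multiplicity. There are two classical measures of the size of $A$,
\begin{align*}
f(A)=\sum_{a\in A}\frac1{a\log a}\qquad\text{and}\qquad
\beta_A(x)=\frac{\sqrt{\log\log x}}{\log x}\sum_{\substack{a\in A\\ a\le x}}\frac1a .
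\end{align*}
We call these the \emph{Erd\H{o}s sum} and the \emph{Behrend ratio}. In 1935 Erd\H{o}s \cite{Erd} proved $f(A)\ll1$, and Behrend \cite{Beh} proved $\beta_A(x)\ll1$.

Both bounds now have sharp forms, and almost primes are extremal in each. Erd\H{o}s, S\'ark\"ozy and Szemer\'edi \cite{ESS1} showed that $\max_A\beta_A(x)\to1/\sqrt{2\pi}$. Lichtman \cite{Lic} showed that the primes maximize $f(A)$. Alexeev et al.\ \cite{ABL} recently obtained $f(A)\le1+O(1/\log x)$ for $A\subset[x,\infty)$. This matches the Erd\H{o}s sum of the $k$-almost primes, which Gorodetsky, Lichtman and Wong \cite{GLW} evaluated as $1-(0.0656\cdots+o(1))k^2/2^k$. The paper \cite{GLW} also proposes taking a probabilistic view of primitive sets other than the almost primes.

Behrend's theorem concerns one value of $x$. Erd\H{o}s's concerns all values at once, since it is equivalent to $\sum_\nu\beta_A(e^{e^\nu})/\sqrt\nu\ll1$. Much less is known in between. Erd\H{o}s, S\'ark\"ozy and Szemer\'edi \cite{ESS2} proved that $\beta_A(x)\to0$ for each fixed $A$. Thus being dense at one scale has a price at later scales, and the problem is to find that price. Our main result does so.

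Call $x_1<x_2<\cdots$ a \emph{sequence of scales} if, with $T_0=0$,
\[
T_\nu:=\log\log x_\nu\qquad\text{satisfies}\qquad g_\nu:=T_\nu-T_{\nu-1}\ge1 .
\]
Call a positive sequence $(w_\nu)$ \emph{regular} if $w_\mu\asymp w_\nu$ whenever $T_\mu\le T_\nu\le2T_\mu$.

\begin{theorem}\label{thm:test}
Let $(x_\nu)$ be a sequence of scales, let $0<\eps_\nu\le1/2$, and suppose that $(g_\nu)$ and $(\eps_\nu)$ are regular. There is a primitive set $A$ with $\beta_A(x_\nu)\ge\eps_\nu$ for all large $\nu$ if and only if
\begin{equation}\label{eq:test}
\sum_\nu\frac{\eps_\nu}{\sqrt{T_\nu/g_\nu+\log(1/\eps_\nu)}}<\infty .
\end{equation}
\end{theorem}

For $T_\nu=\nu$, condition \eqref{eq:test} is Erd\H{o}s's condition $\sum\eps_\nu/\sqrt\nu<\infty$. Sufficiency in this case is a logarithmic form of the constructions of Ahlswede, Khachatrian and S\'ark\"ozy \cite{AKS1} and of Martin and Pomerance \cite{MP}. Theorem~\ref{thm:test} shows that the very same condition governs $T_\nu=\nu^\alpha$ for every $\alpha\ge1$. For $T_\nu=2^\nu$ the logarithm takes over, and the condition becomes
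\[
\sum_\nu\frac{\eps_\nu}{\sqrt{\log(1/\eps_\nu)}}<\infty .
\]
For instance, $\eps_\nu=1/(\nu(\log\nu)^\alpha)$ is then attainable exactly when $\alpha>1/2$.

\begin{remark}
In \cite{ESS2} it is announced without proof that $\sum_\nu\beta_A(x_\nu)$ converges whenever $T_\nu$ grows geometrically, and it is suggested that gaps of size $\sqrt{T_\nu}$ might suffice. (We report this from memory, and nothing below relies on it.) By Theorem~\ref{thm:test}, the sum can diverge in both cases.
\end{remark}

The necessity of \eqref{eq:test} rests on the following inequality, which assumes no regularity. Informally, every primitive set has one unit of mass to spend. To have logarithmic density $\delta$ at $T=\log\log x$, it must spend about $\delta\sqrt g$ within distance about $g$ of $T$, for every $g$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. For every primitive set $A$ there is a probability measure $\mu_A$ on $[0,\infty)$ such that
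\begin{equation}\label{eq:main}
\beta_A(x)\ll\sqrt{\frac Tg}\int e^{-c|T-s|/g}\,\dd\mu_A(s)
\end{equation}
whenever $1\le g\le T=\log\log x$. The implied constant is absolute.
\end{theorem}

The choice $g=T$ gives Behrend's theorem. The choice $g=1$, summed over integers $T$, gives Erd\H{o}s's theorem. Taking $g$ to be a small multiple of $T$ gives $\beta_A(x)\to0$.

Sufficiency comes from the next proposition.

\begin{proposition}\label{prop:construct}
Let $(x_\nu)$ be a sequence of scales. Let $T$ run over the large powers of $2$ for which the block $(T,2T]$ contains some $T_\nu$. For each such $T$ let $\eps=\eps(T)\in[T^{-2},1/2]$ and $g=g(T)\in[1,T]$, where $g_\nu\ge g$ for all $T_\nu$ in the block. Suppose that
\begin{equation}\label{eq:cost}
\sum_T\frac Tg\cdot\frac{\eps}{\sqrt{T/g+\log(1/\eps)}}<\infty .
\end{equation}
Then some primitive set $A$ has $\beta_A(x_\nu)\ge\eps(T)$ for all large $T$ and all $T_\nu\in(T,2T]$.
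\end{proposition}

\begin{remark}
The proof of necessity in Theorem~\ref{thm:test} does not use the regularity of $(\eps_\nu)$. For completely irregular data, Theorem~\ref{thm:main} and Proposition~\ref{prop:construct} still apply, but we do not claim that they match.
\end{remark}

\subsection{Sharp constants}

For a fixed number of scales we can identify the extremal sets. Let $\Omega(n,y)$ count the prime factors $p\le y$ of $n$ with multiplicity. Given $k_1<\cdots<k_m$, the set
\begin{equation}\label{eq:barrierset}
\bigcup_{i\le m}\big\{n\le x_i:\ \Omega(n)=k_i,\quad\Omega(n,x_j)<k_j\ \text{ for all }j<i\big\}
\end{equation}
is primitive. We think of $k_1,\ldots,k_m$ as a barrier for the walk $y\mapsto\Omega(n,y)$. For a standard Brownian motion $W$, times $0<s_1<\cdots<s_m$ and $b\in\R^m$, put
\[
w_i(b)=\frac{\partial}{\partial b_i}\,\PP\big(W_{s_1}<b_1,\ldots,W_{s_i}<b_i\big).
\]

\begin{theorem}\label{thm:barrier}
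Fix $0<s_1<\cdots<s_m$ and $c_1,\ldots,c_m\ge0$, and let $\log\log x_i=s_iT$. Then
\[
\lim_{T\to\infty}\ \max_{A\ \mathrm{primitive}}\ \sum_{i\le m}c_i\,\beta_A(x_i)=\sup_{b\in\R^m}\ \sum_{i\le m}c_i\sqrt{s_i}\,w_i(b).
\]
The limit is unchanged if $A$ is restricted to the sets \eqref{eq:barrierset}.
\end{theorem}

The case $m=1$ is the theorem of \cite{ESS1}. For $m=2$, the limiting maximum of $\beta_A(x_1)+\beta_A(x_2)$ tends to $2/\sqrt{2\pi}=0.797\cdots$ as $s_2/s_1\to1$, and to $0.629\cdots$ as $s_2/s_1\to\infty$.

Our last result treats a whole interval of scales. Write $\varphi(v)=e^{-v^2/2}/\sqrt{2\pi}$.

\begin{theorem}\label{thm:interval}
For $x<y$ put $\Delta=\log\log y-\log\log x$ and $V=\log\log\min(x,y/x)$. Uniformly as $V\to\infty$,
\[
\max_{\substack{A\subset(x,y]\\ A\ \mathrm{primitive}}}f(A)=(1+o(1))\int_{-\Delta/(2\sqrt V)}^{\Delta/(2\sqrt V)}\varphi(v)\,\dd v .
\]
\end{theorem}

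When $\Delta/\sqrt V\to\infty$ this is the constant $1$ of \cite{ABL} and \cite{GLW}. When $y=x^{1+o(1)}$ it says that the largest reciprocal sum is asymptotic to $\log(y/x)/\sqrt{2\pi\log\log(y/x)}$. The upper bound of this order is due to Ahlswede, Khachatrian and S\'ark\"ozy \cite{AKS2}.

\subsection{Proof of the convergence criterion}

We first derive Theorem~\ref{thm:test} from Theorem~\ref{thm:main} and Proposition~\ref{prop:construct}. Let $a_\nu$ be the $\nu$th term of \eqref{eq:test}.

Suppose $\beta_A(x_\nu)\ge\eps_\nu$ for all large $\nu$. Since $T_\nu\ge\nu$, the terms with $\eps_\nu<T_\nu^{-2}$ have a finite sum. For the others we apply \eqref{eq:main} with
\[
g=\min\Big(g_\nu,\ \frac{\kappa T_\nu}{\log(1/\eps_\nu)}\Big),
\]
where $\kappa>0$ is a small absolute constant. Note that $1\le g\le T_\nu$ for large $\nu$. The range $|s-T_\nu|\ge T_\nu/2$ contributes $\ll e^{-cT_\nu/(4g)}\le\eps_\nu^{c/(4\kappa)}$ to the bound for $\beta_A(x_\nu)$. As $\eps_\nu\le1/2$, this contribution is at most $\eps_\nu/2$ once $\kappa$ is small enough. Therefore
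\[
a_\nu\ll\eps_\nu\sqrt{g/T_\nu}\ll\int_{|s-T_\nu|<T_\nu/2}e^{-c|T_\nu-s|/g_\nu}\,\dd\mu_A(s).
\]
For fixed $s$, the relevant $T_\nu$ lie in $(2s/3,s]$ or in $(s,2s)$. Within each of these ranges the gaps $g_\nu$ are comparable to one another, so the integrands sum to $O(1)$. Hence $\sum a_\nu<\infty$.

Conversely, suppose $\sum a_\nu<\infty$. For each block $(T,2T]$ take $\eps=\max(T^{-2},\max\eps_\nu)$ and $g=\min(T,\min g_\nu)$, where $T_\nu$ ranges over the block. If $\eps=T^{-2}$, the corresponding term of \eqref{eq:cost} is at most $T^{-3/2}$. Otherwise pick $T_\nu$ in the block. The indices $\mu$ with $T_\nu/2\le T_\mu\le T_\nu$ have gaps $g_\mu\asymp g$, and these gaps add up to at least $T_\nu/2$. So there are $\gg T/g$ such indices, and each has $a_\mu\asymp a_\nu$. The term of \eqref{eq:cost} is thus $\ll\sum_{T/2<T_\mu\le2T}a_\mu$. Hence \eqref{eq:cost} holds, and Proposition~\ref{prop:construct} supplies the set $A$. \qed

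\subsection{Proof method: random chains}\label{sec:method}

We introduce the model used throughout by giving a short proof of Behrend's theorem. The model is in the spirit of Arratia \cite{Arr}, and the chain argument is that of Lubell \cite{Lub}.

Let $\Pi$ be a Poisson process of rate $1$ on $(0,\infty)$. Write $\Pi_t=\Pi\cap(0,t]$, $N_t=|\Pi_t|$ and $\pi_k(t)=e^{-t}t^k/k!$. Cut $(0,\infty)$ into consecutive intervals of lengths $\log\frac p{p-1}$, one for each prime $p$ in increasing order. Cut the interval of $p$ into pieces of lengths $1/(rp^r)$, $r\ge1$, and label the points of the $r$th piece by $p^r$. For a finite set $\eta\subset(0,\infty)$, let $\langle\eta\rangle$ be the product of the labels of its points. Put $Z_t=\langle\Pi_t\rangle$ and
\[
t(x)=\sum_{p\le x}\log\frac p{p-1},\qquad\text{so that}\qquad 0\le t(x)-\log\log x\ll1\quad(x\ge2).
\]
For $p\le x$, the exponent of $p$ in $Z_{t(x)}$ has probability generating function
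\[
\exp\Big(\sum_{r\ge1}\frac{w^r-1}{rp^r}\Big)=\frac{1-1/p}{1-w/p},
\]
and these exponents are independent. Hence
\begin{equation}\label{eq:law}
\PP(Z_{t(x)}=n)=e^{-t(x)}/n\qquad\text{for every $x$-smooth $n$.}
\end{equation}

Now let $S\subset(0,t]$ be an interval of length $L$. Let $\xi_1,\xi_2,\ldots$ be uniform on $S$, independent of each other and of $\Pi$. The \emph{random chain on $S$} is the sequence $\eta_k=(\Pi_t\setminus S)\cup\{\xi_1,\ldots,\xi_k\}$, $k\ge0$. Conditioning on $|\Pi\cap S|$ gives
\begin{equation}\label{eq:chain}
\PP(\Pi_t\in\cB)=\E\sum_{k\ge0}\pi_k(L)\,\one_{\eta_k\in\cB}
\end{equation}
for every measurable family $\cB$ of finite sets.

If $\eta\subsetneq\eta'$, then $\langle\eta\rangle$ is a proper divisor of $\langle\eta'\rangle$. So for primitive $A$, a random chain meets $\cA=\{\eta:\langle\eta\rangle\in A\}$ at most once. Taking $t=t(x)$ and $S=(0,t]$, we get
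\[
\sum_{a\in A,\ a\le x}\frac1a\le e^{t}\,\PP(\Pi_t\in\cA)\le e^t\max_k\pi_k(t)\ll\frac{\log x}{\sqrt{\log\log x}},
\]
which is Behrend's theorem. For Theorem~\ref{thm:main} we follow the chain for $\sqrt g$ further steps after it meets $\cA$, and we choose $S$ according to the configuration.

\section{The main inequality}

\subsection{Preparation}

We record three standard facts about the Poisson distribution. For $t\ge1$, $u\ge0$ and an absolute constant $c_0>0$,
\begin{align}
\pi_k(t)&\ll t^{-1/2}\exp\big(-c_0\min\{(k-t)^2/t,\ |k-t|\}\big),\label{eq:point}\\
\PP(N_t\ge t+u)&\le\exp\big(-u^2/(2t+2u)\big),\label{eq:tail}\\
\sqrt t\,\pi_k(t)&=\varphi\big((k-t)/\sqrt t\big)+o(1)\quad\text{as $t\to\infty$, uniformly in $k$.}\label{eq:llt}
\end{align}

Fix a primitive set $A$, and define the stopping time
\[
\tau=\min\{s:\ Z_s\text{ is divisible by a member of }A\}\in(0,\infty].
\]

\begin{proposition}\label{prop:key}
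There is an absolute constant $c>0$ such that, for $1\le g\le t$,
\[
\sqrt g\;\PP(Z_t\in A)\ll e^{-ct/g}+\E\big[e^{-c(t-\tau)/g}\,\one_{\tau\le t}\big].
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:key}]
Let $\mu_A$ be the average of the point mass at $0$ and the law of $\tau$, with any mass at $\infty$ moved to $0$. Take $t=t(x)$, so that $T\le t\le T+O(1)$. By \eqref{eq:law} we have $\beta_A(x)\ll\sqrt T\,\PP(Z_t\in A)$, and \eqref{eq:main} follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

Let $L_i=2^ig$ for $0\le i\le I$, where $I$ is maximal with $L_I\le t$. For a finite set $\eta\subset(0,t]$, we measure its excess of points in the last $L_i$ units of time by
\[
X_i(\eta)=\sqrt g\,\Big(\frac{|\eta\cap(t-L_i,t]|}{L_i}-1\Big).
\]
Let $u\in[1,2]$ be a parameter, over which we shall average. We split the sets $\eta\subset(0,t]$ with $\langle\eta\rangle\in A$ into the following classes.
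\begin{itemize}
\item $\cA_*$ consists of those with no point in $(t-g,t]$.
\item $\cA_\infty$ consists of those with $X_i(\eta)>u$ for all $i\le I$.
\item $\cA_i$, for $0\le i\le I$, consists of the remaining $\eta$ for which $i$ is the least index with $X_i(\eta)\le u$.
\end{itemize}

The first two classes are easy. If $\Pi_t\in\cA_*$, then by primitivity $\tau$ is the last point of $\Pi_t$. So $\tau\le t-g$, and $(\tau,t]$ contains no point of $\Pi$. By the strong Markov property,
\begin{equation}\label{eq:star}
\sqrt g\;\PP(\Pi_t\in\cA_*)\le\E\big[\sqrt g\,e^{-(t-\tau)}\one_{\tau\le t-g}\big]\le\E\big[e^{-(t-\tau)/(2g)}\one_{\tau\le t}\big].
\end{equation}
For $\cA_\infty$ we use the random chain on $(t-L_I,t]$. Since $L_I\ge\max(g,t/2)$, we obtain from \eqref{eq:chain} and \eqref{eq:point} that
\begin{equation}\label{eq:infty}
\sqrt g\;\PP(\Pi_t\in\cA_\infty)\le\sqrt g\max_{k\ge L_I(1+1/\sqrt g)}\pi_k(L_I)\ll e^{-c_0t/(2g)}.
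\end{equation}

For the other classes, let $\cU_i$ be the family of sets obtained from a member of $\cA_i$ by adding at most $\sqrt g$ points of $(t-L_i,t]$. The next two lemmas say that these families are large and that they rarely overlap.

\begin{lemma}\label{lem:expand}
For $0\le i\le I$ we have $\PP(\Pi_t\in\cU_i)\ge e^{-3}\sqrt g\;\PP(\Pi_t\in\cA_i)$.
\end{lemma}

\begin{proof}
Consider the random chain on $(t-L_i,t]$. At most one $k$ has $\eta_k\in\cA_i$, and this $k$ is at most $L_i(1+2/\sqrt g)$. For each integer $0\le j\le\sqrt g$ we then have $\eta_{k+j}\in\cU_i$. As $L_i\ge g$, we also have
\[
\frac{\pi_{k+j}(L_i)}{\pi_k(L_i)}\ge\Big(\frac{L_i}{k+j}\Big)^j\ge\Big(1+\frac3{\sqrt g}\Big)^{-\sqrt g}\ge e^{-3}.
\]
There are more than $\sqrt g$ values of $j$, so the lemma follows from \eqref{eq:chain}.
\end{proof}

\begin{lemma}\label{lem:overlap}
Let $\cE$ be the event that $\tau\le t$ and that $X_l(\Pi_t)>1$ for all $l$ with $L_l\le t-\tau$. Then
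\[
\int_1^2\sum_{i\le I}\one_{\Pi_t\in\cU_i}\,\dd u\le3\cdot\one_{\cE}.
\]
\end{lemma}

\begin{proof}
Suppose that $\Pi_t\in\cU_i$ arises from $\eta\in\cA_i$. Then $\tau\le t$. Moreover $\Pi_{t-L_i}$ is a proper subset of $\eta$, because $\eta$ has a point in $(t-g,t]$. Thus $Z_{t-L_i}$ is a proper divisor of a member of $A$, and primitivity forces $\tau>t-L_i$.

Adding points cannot decrease any $X_l$, and adding at most $\sqrt g$ points raises $X_i$ by at most $g/L_i=2^{-i}$. Hence
\begin{equation}\label{eq:X}
X_l(\Pi_t)>u\quad\text{for all }l<i,\qquad X_i(\Pi_t)\le u+2^{-i}.
\end{equation}
Every $l$ with $L_l\le t-\tau$ satisfies $l<i$, so $\cE$ holds.

If $\Pi_t$ also lies in $\cU_{i'}$ for some $i'>i$, then \eqref{eq:X} for $i$ and for $i'$ gives
\[
X_i(\Pi_t)-2^{-i}\le u<X_i(\Pi_t).
\]
For a given $\Pi_t$, this confines $u$ to an interval of length $2^{-i}$. So the largest index with $\Pi_t\in\cU_i$ contributes at most $1$ to the integral, and the other indices contribute at most $\sum_i2^{-i}\le2$.
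\end{proof}

It remains to bound $\PP(\cE)$. Condition on the process up to time $\tau$, and suppose $t-\tau\ge g$. Let $l$ be maximal with $L_l\le t-\tau$. The interval $(t-L_l,t]$ lies after $\tau$. So by \eqref{eq:tail}, the conditional probability that $X_l(\Pi_t)>1$ is at most $e^{-L_l/(4g)}\le e^{-(t-\tau)/(8g)}$. When $0\le t-\tau<g$ we use the trivial bound $1$. With Lemmas~\ref{lem:expand} and \ref{lem:overlap}, this gives
\[
\int_1^2\sqrt g\,\sum_{i\le I}\PP(\Pi_t\in\cA_i)\,\dd u\le3e^3\,\PP(\cE)\ll\E\big[e^{-(t-\tau)/(8g)}\one_{\tau\le t}\big].
\]
Adding \eqref{eq:star} and \eqref{eq:infty}, which hold uniformly in $u$, proves Proposition~\ref{prop:key}. \qed

\section{Proof of Proposition \ref{prop:construct}}

Each term of \eqref{eq:cost} is at least $\eps/\sqrt{1+\log(1/\eps)}$, so $\eps(T)\to0$. After discarding finitely many blocks, we may therefore multiply every $\eps(T)$ by any fixed large constant and retain the hypotheses. So it suffices to obtain $\beta_A(x_\nu)\gg\eps(T)$ with an absolute implied constant. We only consider blocks with $T$ beyond a large threshold.

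Call a block \emph{sparse} if $T/g\le\log(1/\eps)$, and \emph{dense} otherwise. A block contains at most $2T/g$ of the $T_\nu$. By \eqref{eq:cost}, raising the threshold makes both of the sums
\begin{equation}\label{eq:twosums}
\sum_{T\ \mathrm{sparse}}\frac Tg\cdot\frac\eps{\sqrt{\log(1/\eps)}}\qquad\text{and}\qquad\sum_{T\ \mathrm{dense}}\eps\sqrt{\frac Tg}
\end{equation}
as small as we wish.

In this section only, we use a simpler labelling of $\Pi$. Cut $(0,\infty)$ into consecutive intervals of lengths $1/p$, one for each prime $p\ge5$, and label the interval of $p$ by $p$. Again $Z_t$ is the product of the labels of $\Pi_t$, and now $\Omega(Z_t)=N_t$. Let $t=\sum_{5\le p\le y}1/p$. For $5\le p\le y$ the exponents $v_p(Z_t)$ are independent Poisson variables of mean $1/p$. So for any integer $n$ and any set $B$,
\begin{equation}\label{eq:law2}
\PP(Z_t=n)\le\frac{e^{-t}}n,\qquad\E\big[v_p(Z_t)\one_{Z_t\in B}\big]=\frac1p\,\PP(pZ_t\in B).
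\end{equation}

Let $K\ge1$ be a constant, to be chosen shortly, and put
\[
y_\nu=x_\nu^{1/(K+2)},\qquad t_\nu=\sum_{5\le p\le y_\nu}\frac1p .
\]
By Mertens' theorem $t_\nu-T_\nu$ tends to a constant. In particular $t_\nu-t_{\nu-1}\ge g_\nu/2$ for large $\nu$.

\begin{lemma}\label{lem:sets}
Let $\nu$ run over the indices in the sparse blocks, or else over the indices in the dense blocks, beyond a threshold which may depend on $K$. There are sets $B_\nu$ of $y_\nu$-smooth integers coprime to $6$ such that:
\begin{itemize}
\item[(i)] if $\mu\le\nu$ and $b\in B_\mu$ divides $b'\in B_\nu$, then $\mu=\nu$ and $b=b'$;
\item[(ii)] $\PP(Z_{t_\nu}\in B_\nu)\gg\eps/\sqrt T$;
\item[(iii)] $\E[\log Z_{t_\nu}\mid Z_{t_\nu}\in B_\nu]\ll\log y_\nu$.
\end{itemize}
Here $T$ and $\eps$ refer to the block of $\nu$, and the implied constants are absolute.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:construct} assuming Lemma~\ref{lem:sets}]
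Take $K$ to be at least twice the constant in (iii). In each of the two cases, form the union of the sets
\[
A_\nu=\{bp:\ b\in B_\nu,\ b\le y_\nu^K,\ y_\nu<p\le y_\nu^2\}\subset[1,x_\nu].
\]
By (ii), (iii), Markov's inequality and \eqref{eq:law2},
\[
\sum_{a\in A_\nu}\frac1a\gg e^{t_\nu}\,\PP\big(Z_{t_\nu}\in B_\nu,\ Z_{t_\nu}\le y_\nu^K\big)\gg\frac{\eps\log x_\nu}{\sqrt T}.
\]
To see that the union is primitive, let $bp\in A_\mu$ divide $b'p'\in A_\nu$. If $\mu>\nu$ then $p>y_\mu\ge y_\nu^2$, which is impossible. So $\mu\le\nu$, and then $b\mid b'$. By (i) we have $\mu=\nu$ and $b=b'$, whence $p=p'$.

We thus obtain primitive sets $A'$ and $A''$ for the sparse and dense blocks. Their members are coprime to $6$, so $\{2a:a\in A'\}\cup\{3a:a\in A''\}$ is primitive and serves both.
\end{proof}

\subsection{Proof of Lemma \ref{lem:sets} for sparse blocks}

Here $\mu$ and $\nu$ denote indices in sparse blocks. We choose a barrier greedily. Given $k_\mu$ for all $\mu<\nu$, put
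\[
q(k)=\PP\big(N_{t_\nu}=k,\ N_{t_\mu}<k_\mu\text{ for all }\mu<\nu\big),\qquad\delta=\eps/\sqrt T,
\]
and let $k_\nu$ be the largest $k$ with $q(k)\ge\delta$. We claim that if $\sum_kq(k)\ge1/2$, then $k_\nu$ exists and
\begin{equation}\label{eq:killed}
q(k_\nu-1)\le7\delta,\qquad\sum_{k\ge k_\nu}q(k)\ll\frac\eps{\sqrt{\log(1/\eps)}}.
\end{equation}
The last sum is the probability that the walk first reaches the barrier at step $\nu$. So by \eqref{eq:twosums} the hypothesis $\sum_kq(k)\ge1/2$ persists, and the construction never stops.

To prove the claim, note that $\PP(|N_{t_\nu}-t_\nu|>2\sqrt{t_\nu})\le1/4$. Hence some $k_*=t_\nu+O(\sqrt T)$ has $q(k_*)\gg T^{-1/2}$. As $\eps$ is small, $q(k_*)\ge\eps^{-1/2}\delta$. So $k_\nu$ exists and $k_\nu\ge k_*$. Since $q(k)\le\pi_k(t_\nu)$ and $\log(1/\eps)\le2\log T$, the bound \eqref{eq:point} gives
\[
k_\nu+1-k_*\ll\sqrt{T\log(1/\eps)}.
\]
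The sequence $q$ is positive and log-concave, being built from Poisson distributions by truncation and convolution. It falls by a factor of at least $\eps^{-1/2}$ between $k_*$ and $k_\nu+1$. Therefore
\[
\log\frac{q(k)}{q(k+1)}\gg\sqrt{\frac{\log(1/\eps)}T}\qquad(k\ge k_\nu),
\]
and summing a geometric series yields
\begin{equation}\label{eq:geom}
\sum_{k\ge k_\nu}q(k)\ll q(k_\nu)\sqrt{T/\log(1/\eps)}.
\end{equation}

Next, $q$ is the convolution of a sub-probability distribution with $\pi_\bullet(\ell)$, where $\ell$ is the time since the previous step, or $\ell=t_\nu$ at the first step. The block is sparse, so $\ell\ge g/2\ge T/(4\log T)$. We have $\pi_{i-1}(\ell)\le2\pi_i(\ell)$ for $i\le2\ell$, and $\pi_{i-1}(\ell)\le\delta$ for $i>2\ell$ by \eqref{eq:point}. Thus $q(k-1)\le2q(k)+\delta$ for all $k$. From $q(k_\nu+1)<\delta$ we get $q(k_\nu)\le3\delta$ and $q(k_\nu-1)\le7\delta$. With \eqref{eq:geom}, this proves \eqref{eq:killed}.

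Now let $B_\nu$ consist of the $y_\nu$-smooth $n$ coprime to $6$ with
\[
\Omega(n)=k_\nu,\qquad\Omega(n,y_\mu)<k_\mu\quad\text{for all }\mu<\nu .
\]
Every multiple $n$ of a member of $B_\mu$ has $\Omega(n,y_\mu)\ge k_\mu$, and $\Omega$ is constant on $B_\nu$. This gives (i). Property (ii) is the inequality $q(k_\nu)\ge\delta$. Finally $\PP(pZ_{t_\nu}\in B_\nu)\le q(k_\nu-1)$ for every $p$. So by \eqref{eq:law2} and \eqref{eq:killed}, the expectation in (iii) is at most $7\sum_{p\le y_\nu}(\log p)/p\ll\log y_\nu$. \qed

\subsection{Proof of Lemma \ref{lem:sets} for dense blocks}

Note that $T/g\to\infty$ along the dense blocks. Cut each dense block into at most $2\sqrt{T/g}$ intervals of length at most $\sqrt{Tg}$. The indices $\nu$ whose $T_\nu$ lie in one such interval form a \emph{run}. Number the runs $\rho=1,2,\ldots$ in increasing order. By \eqref{eq:twosums}, we may assume that the values of $\eps$ attached to the runs sum to at most $1/4$.

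As in \cite{MP}, we use small primes to keep different parts of the set apart. For a run $\rho$ put $z=\exp\exp(T^{1/3})$ and $t'=\sum_{5\le p\le z}1/p=T^{1/3}+O(1)$. Starting from $U_0=\emptyset$, define
\[
U_\rho=U_{\rho-1}\cup\{n:\text{ the $z$-smooth part of $n$ is at least }w\},\qquad F_\rho=U_\rho\setminus U_{\rho-1},
\]
where $w$ is the largest integer for which $\PP(Z_{t'}\in F_\rho)\ge\eps$. The set $U_\rho$ is closed under taking multiples, and membership in it depends only on the $z$-smooth part. By \eqref{eq:law2}, each value of $Z_{t'}$ has probability at most $e^{-t'}\le\eps$. Hence
\[
\eps\le\PP(Z_{t'}\in F_\rho)\le2\eps .
\]
Inductively $\PP(Z_{t'}\in U_{\rho-1})\le1/2$, so $w$ always exists.

Within a run we use a barrier which descends steadily relative to the mean. Let $t^*$ be the first $t_\nu$ of the run, and put
\[
k_\nu=\Big\lfloor t_\nu-\frac{8(t_\nu-t^*)}{\sqrt g}\Big\rfloor=t_\nu+O(\sqrt T).
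\]
Let $B_\nu$ consist of the $y_\nu$-smooth $n\in F_\rho$ coprime to $6$ with
\[
\Omega(n,z)\le\sqrt T,\qquad\Omega(n)=k_\nu,\qquad\Omega(n,y_\mu)<k_\mu\quad\text{for all $\mu<\nu$ in the run.}
\]
Property (i) holds within a run as before. It holds between runs because every multiple of a member of $F_\rho$ lies in $U_\rho$, which is disjoint from $F_{\rho'}$ for $\rho'>\rho$.

We turn to (ii). By \eqref{eq:tail}, with probability at least $\eps/2$ we have $Z_{t'}\in F_\rho$ and $N_{t'}\le\sqrt T$. Condition on such a value of $Z_{t'}$. By \eqref{eq:llt}, the event $N_{t_\nu}=k_\nu$ then has probability $\asymp T^{-1/2}$. Condition on this event too.

Let $\mu<\nu$ lie in the run, and put $\ell=t_\nu-t_\mu\ge(\nu-\mu)g/2$. The number of points in $(t_\mu,t_\nu]$ is now binomial, with mean $\ell(1+O(T^{-1/2}))$. If $N_{t_\mu}\ge k_\mu$, this number is at most
\[
k_\nu-k_\mu\le\ell-\frac{8\ell}{\sqrt g}+1\le\ell-\frac{6\ell}{\sqrt g}.
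\]
Since $T/g$ is large, that falls short of the mean by at least $4\ell/\sqrt g$. The mean is at most $2\ell$, so by Chernoff's bound this has probability at most $e^{-4\ell/g}\le e^{-2(\nu-\mu)}$. These probabilities sum to less than $1/2$, which proves (ii).

For (iii), the $z$-smooth part of a member of $B_\nu$ is at most $z^{\sqrt T}\le y_\nu$. For $p>z$ we have
\[
\PP(pZ_{t_\nu}\in B_\nu)\le\PP\big(Z_{t'}\in F_\rho,\ N_{t_\nu}=k_\nu-1\big)\ll\eps/\sqrt T .
\]
Thus (iii) follows from \eqref{eq:law2} and (ii). \qed

\section{Barriers}

In this section we prove Theorem~\ref{thm:barrier}. We return to the labelling of \S\ref{sec:method}.

\subsection{A Sperner theorem for several times}

For the Poisson process, barriers are exactly optimal. The coupling in the proof is the one behind Efron's monotonicity theorem \cite{Efr} and Harper's product theorem \cite{Har}. The point here is that it can be applied again after each truncation.

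Let $S_1,\ldots,S_m$ be disjoint intervals of finite positive length. Write $\Pi^{(i)}=\Pi\cap(S_1\cup\cdots\cup S_i)$ and $N^{(i)}=|\Pi^{(i)}|$.

\begin{proposition}\label{prop:sperner}
For $i\le m$, let $\cB_i$ be a measurable family of finite subsets of $S_1\cup\cdots\cup S_i$. Suppose that whenever $i\le j$ and $\eta\in\cB_i$ is contained in $\eta'\in\cB_j$, we have $i=j$ and $\eta=\eta'$. Then for any $c_1,\ldots,c_m\ge0$,
\[
\sum_ic_i\,\PP(\Pi^{(i)}\in\cB_i)\le\sup_{k}\sum_ic_i\,\PP\big(N^{(i)}=k_i,\ N^{(j)}<k_j\text{ for all }j<i\big),
\]
where $k_1,\ldots,k_m$ range over $\Z_{\ge0}\cup\{\infty\}$.
\end{proposition}

\begin{proof}
We prove a more general statement by induction on $m$. Let $q$ be a summable log-concave sequence on $\Z_{\ge0}$ whose support is an initial segment. Let the $\cB_i$ consist of pairs $(h,\eta)$ with $h\in\Z_{\ge0}$, and assume the same hypothesis for the order given by $h\le h'$ and $\eta\subset\eta'$. We claim that
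\begin{multline}\label{eq:induct}
\sum_{i,h}c_i\,q(h)\,\PP\big((h,\Pi^{(i)})\in\cB_i\big)\\
\le\sup_k\sum_{i,h}c_i\,q(h)\,\PP\big(h+N^{(i)}=k_i,\ h+N^{(j)}<k_j\text{ for all }j<i\big).
\end{multline}
The proposition is the case where $q$ is the point mass at $0$. The claim is trivial if $m=0$ or $q=0$.

Let $L$ be the length of $S_1$, and let $q'$ be the convolution of $q$ with $\pi_\bullet(L)$. This is positive and log-concave. For $n\ge0$, define the probability distribution
\[
\lambda_n(h)=q(h)\pi_{n-h}(L)/q'(n).
\]
As functions of $h$, the ratio $\lambda_{n+1}(h)/\lambda_n(h)$ is proportional to $1/(n+1-h)$ and so increases, while $\lambda_{n+1}(h+1)/\lambda_n(h)$ is proportional to $q(h+1)/q(h)$ and so does not increase. Thus $\lambda_{n+1}$ lies stochastically between $\lambda_n$ and its shift by $1$. Apply the quantile functions of all the $\lambda_n$ to a single uniform variable. This gives variables $H_n$ of law $\lambda_n$ with $H_{n+1}-H_n\in\{0,1\}$.

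Let $\xi_1,\xi_2,\ldots$ be further independent uniform points of $S_1$, and put $\zeta_n=\{\xi_1,\ldots,\xi_{n-H_n}\}$. Then $(H_n,\zeta_n)_{n\ge0}$ is a strictly increasing chain. Weighting its $n$th term by $q'(n)$ and averaging over the chain gives the product of $q$ with the law of $\Pi\cap S_1$. So it suffices to bound the contribution of each realization of the chain by the right side of \eqref{eq:induct}.

Fix a realization. Let $k_1$ be the unique $n$ with $(H_n,\zeta_n)\in\cB_1$, or $k_1=\infty$ if there is none. The term $i=1$ contributes $c_1q'(k_1)$, where $q'(\infty)=0$. For $i\ge2$ put
\[
\cB_i'=\big\{(n,\eta):\ \eta\subset S_2\cup\cdots\cup S_i,\ (H_n,\zeta_n\cup\eta)\in\cB_i\big\}.
\]
These families inherit the hypothesis, and they contain only pairs with $n<k_1$. We apply the induction hypothesis to them, with the log-concave sequence $q'(n)\one_{n<k_1}$ in place of $q$. After adding $c_1q'(k_1)$, the resulting bound is the supremum in \eqref{eq:induct} with $k_1$ held fixed.
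\end{proof}

\subsection{Preliminary lemmas}

Call an integer \emph{$z$-rough} if all its prime factors exceed $z$. Let $H(x,z)$ be the sum of $1/r$ over the $z$-rough integers $r\le x$.

\begin{lemma}\label{lem:smooth}
For large $z$ and all $u\ge0$ we have $\PP(Z_{t(z)}>z^u)\ll e^{-u}$. If moreover $\log x/\log z\to\infty$, then $e^{t(z)}H(x,z)\sim\log x$.
\end{lemma}

\begin{proof}
With $\sigma=1/\log z$, we have $\E Z_{t(z)}^\sigma=\prod_{p\le z}(1-1/p)(1-p^{\sigma-1})^{-1}\ll1$. The first claim follows by Markov's inequality. Factoring integers into smooth and rough parts now gives
\[
\sum_{n\le x}\frac1n\le e^{t(z)}H(x,z),\qquad e^{t(z)}H(x,z)\big(1-O(e^{-u})\big)\le\sum_{n\le xz^u}\frac1n .
\]
The second claim follows on taking $u=\sqrt{\log x/\log z}$.
\end{proof}

Put $s_0=0$ and let $\varphi_i$ be the centered Gaussian density of variance $s_i-s_{i-1}$. Then
\begin{equation}\label{eq:w}
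w_i(b)=\E\Big[\varphi_i(b_i-W_{s_{i-1}})\prod_{j<i}\one_{W_{s_j}<b_j}\Big],
\end{equation}
so $w_i$ extends continuously to $[-\infty,\infty]^m$.

\begin{lemma}\label{lem:limit}
Let $M_1,\ldots,M_m$ be independent. Suppose $M_i$ is the sum of a Poisson variable of mean $(s_i-s_{i-1}+o(1))T$ and an independent nonnegative integer variable of bounded mean. Put $K_i=M_1+\cdots+M_i$. If $(k_i-\E K_i)/\sqrt T\to b_i\in[-\infty,\infty]$ for each $i$ as $T\to\infty$, then
\[
\sqrt T\;\PP\big(K_i=k_i,\ K_j<k_j\text{ for all }j<i\big)\to w_i(b).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:llt} and the Lipschitz continuity of $\varphi_i$, we have
\[
\sqrt T\,\PP(M_i=k)=\varphi_i\big((k-\E M_i)/\sqrt T\big)+o(1)
\]
uniformly in $k$. Condition on $K_1,\ldots,K_{i-1}$, insert this estimate, and apply the central limit theorem to these variables. The limit is \eqref{eq:w}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:barrier}}

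Define $z_i$ by $\log\log z_i=s_iT-T^{1/3}$. With $x_0=1$, let $S_i=(t(x_{i-1}),t(z_i)]$. Let $Y_i$ be the product of the labels of the points of $\Pi$ in $(t(z_i),t(x_i)]$. Then
\[
Z_{t(z_i)}=\langle\Pi^{(i)}\rangle\,Y_1\cdots Y_{i-1}.
\]
Let $R_i$ have the law of $Y_i$ conditioned on $Y_i\le x_i$. That is, $\PP(R_i=r)=1/(rH(x_i,z_i))$ for $z_i$-rough $r\le x_i$.

The prime exponents of $Y_i$ are independent, and $Y_i\le x_i$ is a decreasing event in them. By Harris's inequality \cite{Hrs}, $R_i$ is therefore stochastically smaller than $Y_i$ in the divisibility order. By Strassen's theorem \cite{Str}, we may couple them so that $R_i\mid Y_i$. We take the pairs $(Y_i,R_i)$ to be independent of one another and of $\Pi^{(m)}$. For any set $A$, \eqref{eq:law} and Lemma~\ref{lem:smooth} give
\begin{equation}\label{eq:transfer}
\beta_A(x_i)=(1+o(1))\sqrt{s_iT}\ \PP\big(Z_{t(z_i)}R_i\in A\cap[1,x_i]\big).
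\end{equation}

For the upper bound, let $A$ be primitive and condition on all the pairs $(Y_i,R_i)$. If $R_i>1$, put
\[
\cB_i=\big\{\eta\subset S_1\cup\cdots\cup S_i:\ \langle\eta\rangle\,Y_1\cdots Y_{i-1}R_i\in A\big\}.
\]
If $R_i=1$, put $\cB_i=\emptyset$. The latter case has probability $1/H(x_i,z_i)\ll e^{-T^{1/3}}$, which is negligible in \eqref{eq:transfer}.

Suppose $i\le j$ and $\eta\in\cB_i$ is contained in $\eta'\in\cB_j$. Because $R_i\mid Y_i$, the member of $A$ attached to $\eta$ divides the one attached to $\eta'$. So the two are equal. If $i<j$, their quotient would be a multiple of $R_j>1$. Hence $i=j$ and $\eta=\eta'$, and Proposition~\ref{prop:sperner} applies. Averaging over the pairs $(Y_i,R_i)$, we obtain
\[
\sum_ic_i\beta_A(x_i)\le\sup_k\sum_ic_i\sqrt{s_iT}\ \PP\big(N^{(i)}=k_i,\ N^{(j)}<k_j\text{ for all }j<i\big)+o(1)
\]
uniformly in $A$. Choose a nearly optimal $k$ for each $T$. Any sequence of values $T\to\infty$ has a subsequence along which every $(k_i-\E N^{(i)})/\sqrt T$ converges in $[-\infty,\infty]$. Lemma~\ref{lem:limit} and the continuity of the $w_i$ now give the upper bound.

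For the lower bound, fix $b\in\R^m$ and let $A$ be the set \eqref{eq:barrierset} with $k_i=\lfloor s_iT+b_i\sqrt T\rfloor$. We have $z_i^T=x_i^{o(1)}$ and $\E\,\Omega(Y_i)\ll T^{1/3}$. So by Lemma~\ref{lem:smooth} and Markov's inequality, with probability $1-o(1)$,
\[
R_i\le x_i/z_i^T\qquad\text{and}\qquad\Omega(R_i)\le T^{2/5}.
\]
Fix such a value of $R_i$, and write $Z=Z_{t(z_i)}$. Outside an event of probability $O(e^{-T})$ we have $Z\le z_i^T$. In that case $ZR_i\in A\cap[1,x_i]$ provided that
\[
\Omega(Z)=k_i-\Omega(R_i),\qquad\Omega(Z,x_j)<k_j\quad\text{for all }j<i.
\]
The increments of $y\mapsto\Omega(Z,y)$ have the form required in Lemma~\ref{lem:limit}, since the labels $p^r$ with $r\ge2$ contribute a bounded mean. So this event has probability $(w_i(b)+o(1))/\sqrt T$, uniformly in the value of $R_i$. By \eqref{eq:transfer}, $\beta_A(x_i)\ge\sqrt{s_i}\,w_i(b)+o(1)$ for each $i$. \qed

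\section{Erd\H{o}s sums in an interval}

In this section we prove Theorem~\ref{thm:interval}. The upper bound uses two chains at once: the random chain of \S\ref{sec:method} on the small primes, and the von Mangoldt chain of \cite{ABL} on the large primes.

\subsection{Rough primitive sets}

For $z=1$ the following is \cite[Theorem~1.1]{ABL}. We follow the method of that paper, keeping track of the dependence on $z$.

\begin{lemma}\label{lem:rough}
Let $z\ge1$ and $X\ge2z$. If $R\subset[X,\infty)$ is a primitive set of $z$-rough integers, then
\[
e^{t(z)}f(R)\le1+O\Big(\frac{\log2z}{\log X}\Big).
\]
\end{lemma}

\begin{proof}
Take a Poisson process of pairs $(q,s)$, where $q$ is a $z$-rough prime power and $s>1$, with intensity $\Lambda(q)q^{-s}\,\dd s$. Let $D_s$ be the product of the first coordinates of the pairs whose second coordinate exceeds $s$. As in \eqref{eq:law}, we have $\PP(D_s=n)=n^{-s}/\zeta_z(s)$ for $z$-rough $n$, where $\zeta_z(s)=\prod_{p>z}(1-p^{-s})^{-1}$.

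As $(q,s)$ runs over the points of the process, the integers $qD_s$ form a strict divisibility chain. So at most one of them lies in $R$. Taking expectations and using $\sum_{q\mid r}\Lambda(q)=\log r$, we get
\[
\sum_{r\in R}\int_1^\infty\frac{\log r}{r^s\,\zeta_z(s)}\,\dd s\le1 .
\]
Put $s=1+\sigma$ and $B=1+\sum_{p\le z}(\log p)/(p-1)\ll\log2z$. We have
\[
\zeta(s)\le\frac{e^\sigma}\sigma,\qquad\prod_{p\le z}(1-p^{-s})^{-1}\ge e^{t(z)-\sigma(B-1)},
\]
so $1/\zeta_z(s)\ge e^{t(z)}\sigma e^{-\sigma B}$. The integral is therefore at least $e^{t(z)}\log r/(r(\log r+B)^2)$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:interval}}

It suffices to treat $\Delta\le C\sqrt V$ for each fixed $C$. Indeed, suppose $\Delta/\sqrt V\to\infty$, so that $V=\log\log x$. The upper bound $1+o(1)$ is then Lemma~\ref{lem:rough} with $z=1$. The lower bound follows by decreasing $y$ until $\Delta=C\sqrt V$, and letting $C$ grow.

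So let $\Delta\le C\sqrt V$. The claimed main term is then $\asymp_C\Delta/\sqrt V$. We shall use the bound
\begin{equation}\label{eq:Delta}
\Delta=\log\Big(1+\frac{\log(y/x)}{\log x}\Big)\gg\frac{e^V}{\log x}.
\end{equation}

For the upper bound, define $z$ by $\log\log z=V-V^{1/3}$. Put $t=t(z)$ and $Q=z^{2V}$, so that $t\sim V$ and $\log Q=o(e^V)$. By \eqref{eq:law} and Lemma~\ref{lem:smooth}, the number of $n\le w$ whose $z$-smooth part exceeds $Q$ is $\ll we^{t-2V}\ll we^{-V}$. By partial summation and \eqref{eq:Delta}, such integers contribute $O(e^{-V}\Delta)$ to $f(A)$, which is negligible.

The $z$-rough part of any other member of $A$ lies in the set $\mathcal R$ of $z$-rough integers in $(x/Q,y]$. Let $(\eta_k)$ be the random chain on $(0,t]$, and put $R_k=\{r\in\mathcal R:\ r\langle\eta_k\rangle\in A\}$. By \eqref{eq:law} and \eqref{eq:chain}, these members of $A$ contribute at most
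\begin{equation}\label{eq:twochains}
\sum_{r\in\mathcal R}\frac{e^t\,\PP(rZ_t\in A)}{r\log r}=\E\sum_{k\ge0}\pi_k(t)\,e^tf(R_k).
\end{equation}

The primitivity of $A$ has two consequences. First, each $R_k$ is primitive, so $e^tf(R_k)\le1+o(1)$ by Lemma~\ref{lem:rough}. Second, the sets $R_k$ are pairwise disjoint. Multiplying the members of $\mathcal R$ by the $z$-smooth integers up to $Q$, and using Lemma~\ref{lem:smooth} and \eqref{eq:Delta}, we find
\[
\sum_ke^tf(R_k)\le e^tf(\mathcal R)\le(1+o(1))\sum_{x/Q<n\le yQ}\frac1{n\log n}=(1+o(1))\Delta .
\]
Subject to these two constraints, the inner sum in \eqref{eq:twochains} is largest when full weight is given to the largest values of $\pi_k(t)$. By \eqref{eq:llt}, it is therefore at most
\[
\frac{1+o(1)}{\sqrt V}\int_{-\Delta/2}^{\Delta/2}\varphi\Big(\frac v{\sqrt V}\Big)\,\dd v,
\]
as required.

For the lower bound, let $k=\lfloor V+\Delta/2\rfloor$ and
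\[
A=\{n\in(x,y]:\ \Omega(n,y/x)=k\}.
\]
The quotient of two members of $A$ is less than $y/x$, so $A$ is primitive. We use a theorem of Hal\'asz \cite{Hal} (see also \cite[Chapter~21]{Ell}). Let $\mathcal P$ be any set of primes and $E(w)=\sum_{p\le w,\,p\in\mathcal P}1/p$. Then the number of $n\le w$ with exactly $k$ prime factors from $\mathcal P$, counted with multiplicity, is $(1+o(1))\,w\,\pi_k(E(w))$. This holds uniformly in $\mathcal P$ as $E(w)\to\infty$ with $k/E(w)\to1$.

Take $\mathcal P=\{p\le y/x\}$. Considering the cases $y\le x^2$ and $y>x^2$ separately, we see that
\[
E(w)=V+\log\log w-\log\log x+O(1)\qquad(x\le w\le y).
\]
Partial summation and \eqref{eq:llt} now give
\[
f(A)=\frac{1+o(1)}{\sqrt V}\int_0^\Delta\varphi\Big(\frac{v-\Delta/2}{\sqrt V}\Big)\,\dd v+O\Big(\frac1{\sqrt V\log x}\Big).
\]
The error term is negligible by \eqref{eq:Delta}, and the theorem follows. \qed

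\begin{thebibliography}{99}

\bibitem{AKS1} R. Ahlswede, L. H. Khachatrian and A. S\'ark\"ozy, \emph{On the counting function of primitive sets of integers}, J. Number Theory \textbf{79} (1999), 330--344.

\bibitem{AKS2} R. Ahlswede, L. H. Khachatrian and A. S\'ark\"ozy, \emph{On the density of primitive sets}, J. Number Theory \textbf{109} (2004), 319--361.

\bibitem{ABL} B. Alexeev, K. Barreto, Y. Li, J. D. Lichtman, L. Price, J. I. Shah, Q. Tang and T. Tao, \emph{Primitive sets and von Mangoldt chains: Erd\H{o}s Problem \#1196 and beyond}, arXiv:2605.00301.

\bibitem{Arr} R. Arratia, \emph{On the amount of dependence in the prime factorization of a uniform random integer}, Contemporary Combinatorics, Bolyai Soc. Math. Stud. \textbf{10} (2002), 29--91.

\bibitem{Beh} F. Behrend, \emph{On sequences of numbers not divisible one by another}, J. London Math. Soc. \textbf{10} (1935), 42--44.

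\bibitem{Efr} B. Efron, \emph{Increasing properties of P\'olya frequency functions}, Ann. Math. Statist. \textbf{36} (1965), 272--279.

\bibitem{Ell} P. D. T. A. Elliott, \emph{Probabilistic Number Theory II}, Springer, 1980.

\bibitem{Erd} P. Erd\H{o}s, \emph{Note on sequences of integers no one of which is divisible by any other}, J. London Math. Soc. \textbf{10} (1935), 126--128.

\bibitem{ESS1} P. Erd\H{o}s, A. S\'ark\"ozy and E. Szemer\'edi, \emph{On an extremal problem concerning primitive sequences}, J. London Math. Soc. \textbf{42} (1967), 484--488.

\bibitem{ESS2} P. Erd\H{o}s, A. S\'ark\"ozy and E. Szemer\'edi, \emph{On a theorem of Behrend}, J. Austral. Math. Soc. \textbf{7} (1967), 9--16.

\bibitem{GLW} O. Gorodetsky, J. D. Lichtman and M. D. Wong, \emph{On Erd\H{o}s sums of almost primes}, C. R. Math. Acad. Sci. Paris \textbf{362} (2024), 1571--1596.

\bibitem{Hal} G. Hal\'asz, \emph{On the distribution of additive and the mean values of multiplicative arithmetic functions}, Studia Sci. Math. Hungar. \textbf{6} (1971), 211--233.

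\bibitem{Har} L. H. Harper, \emph{The morphology of partially ordered sets}, J. Combin. Theory Ser. A \textbf{17} (1974), 44--58.

\bibitem{Hrs} T. E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem{Lic} J. D. Lichtman, \emph{A proof of the Erd\H{o}s primitive set conjecture}, Forum Math. Pi \textbf{11} (2023), e18.

\bibitem{Lub} D. Lubell, \emph{A short proof of Sperner's lemma}, J. Combin. Theory \textbf{1} (1966), 299.

\bibitem{MP} G. Martin and C. Pomerance, \emph{Primitive sets with large counting functions}, Publ. Math. Debrecen \textbf{79} (2011), 521--530.

\bibitem{Str} V. Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist. \textbf{36} (1965), 423--439.

\end{thebibliography}

\end{document}
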